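# Approximate Multi-Matroid Intersection without Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linhares, Olver, Swamy, and Zenklusen showed how to round a fractional basis of one matroid, with no loss in weight, to a basis that is approximately independent in several other matroids. Their algorithm repeatedly solves a linear program while deleting and contracting elements and splitting and discarding matroids. We give a shorter proof of the same theorem, including the polynomial running time, in which the matroids never change. Each matroid keeps its own copy of the fractional point. The copies move together in a Beck–Fiala walk, except that each is held fixed on certain blocks, and the required independent sets are read off from the final copies. The analysis retains the counting argument of the original proof, but needs no matroid minors and no basic solutions.

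The LP-relative 2-approximation for weighted 3-matroid intersection and the extension to knapsack constraints follow in a few lines each.

## 1 Introduction

Matroid constraints appear throughout combinatorial optimization, and one often has to satisfy several of them at once. For a matroid $M=(N,\mathcal I)$ with rank function $r$ and set of bases $\mathcal B$, let $P_{\mathcal I}$ and $P_{\mathcal B}$ be the convex hulls of the characteristic vectors $\chi^I$ of its independent sets and of its bases, respectively. Write $x(S)=\sum_{e\in S}x_e$. Edmonds [9] proved that

$$P_{\mathcal I}=\{x\in\mathbb R^N_{\ge0}:\ x(S)\le r(S)\ \ \forall S\subseteq N\},$$

and $P_{\mathcal B}$ is the face on which $x(N)=r(N)$. Throughout, matroids are given by independence oracles and numerical data are rational.

Linear optimization over the common independent sets of two matroids takes polynomial time. With a third matroid it becomes NP-hard.

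**Weighted 3-matroid intersection.** The input consists of three matroids $M_i=(N,\mathcal I_i)$, $i=0,1,2$, and weights $w\in\mathbb R^N$. The task is to find a set $I\in\mathcal I_0\cap\mathcal I_1\cap\mathcal I_2$ maximizing $w(I)$.

The standard relaxation is

$$\max\{w^Tx:\ x\in P_{\mathcal I_0}\cap P_{\mathcal I_1}\cap P_{\mathcal I_2}\}.\tag{LP$_{\text{3-mat}}$}$$

Its integrality gap is at least 2 [10], and the greedy algorithm shows that it is at most 3. Linhares, Olver, Swamy, and Zenklusen [15] proved that it equals 2. They derived this from a general rounding theorem, which they obtained by a technique called *iterative refinement*.

### Our results

We give a simpler proof of their rounding theorem. Theorems 1 and 2 below are from [15], and our contribution is the proof. We begin with the consequence for three matroids.

**Theorem 1.** *For weighted 3-matroid intersection, one can find in polynomial time a common independent set whose weight is at least half the optimal value of* (LP$_{\text{3-mat}}$).

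In the general setting, we have weights $w\in\mathbb R^N$ of arbitrary sign and matroids $M_i=(N_i,\mathcal I_i)$ for $i=0,\dots,k$, where $N_i\subseteq N=N_0$. Let $r_i$ be the rank function of $M_i$, let $\mathcal B_0$ be the set of bases of $M_0$, and let $[k]=\{1,\dots,k\}$. The relaxation is

$$\max\{w^Tx:\ x\in P_{\mathcal B_0},\ \ x|_{N_i}\in P_{\mathcal I_i}\ \ \forall i\in[k]\}.\tag{LP$_{\text{mat}}$}$$

A set $R\subseteq N$ is *$q$-independent* in $M_i$ if $|T|\le q\,r_i(T)$ for all $T\subseteq R\cap N_i$.

**Theorem 2 (main theorem).** *Suppose that the positive integers $q_1,\dots,q_k$ satisfy*

$$\sum_{i\in[k]:\,e\in N_i}q_i^{-1}\le1\qquad\forall e\in N.\tag{1}$$

*If* (LP$_{\text{mat}}$) *is feasible, one can find in polynomial time a basis $R$ of $M_0$ that has weight at least the optimal value of* (LP$_{\text{mat}}$) *and is $q_i$-independent in $M_i$ for every $i\in[k]$.*

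We prove it in the following form, which also contains the variant for independent sets of $M_0$ [15, Corollary 3].

**Theorem 3.** *Assume* (1). *Given $x^*\in\mathbb R^N$ with $x^*|_{N_i}\in P_{\mathcal I_i}$ for $i=0,\dots,k$, one can find in polynomial time a set $R\subseteq\operatorname{supp}(x^*)$ such that*

- (i) *$R\in\mathcal I_0$, and $R\in\mathcal B_0$ if $x^*\in P_{\mathcal B_0}$;*
- (ii) *$w(R)\ge w^Tx^*$; and*
- (iii) *$R\cap N_i$ is a union of $q_i$ independent sets of $M_i$, for every $i\in[k]$.*

*Proof of Theorems 1 and 2.* For Theorem 2, apply Theorem 3 to an optimal solution of (LP$_{\text{mat}}$). By (iii), every $T\subseteq R\cap N_i$ has an independent subset of size at least $|T|/q_i$.

For Theorem 1, we follow the reduction in [15]. Apply Theorem 3 with $q_1=q_2=2$ to an optimal solution $x^*$ of (LP$_{\text{3-mat}}$). This gives $Q\in\mathcal I_0$ with $w(Q)\ge w^Tx^*$ and $\chi^Q/2\in P_{\mathcal I_1}\cap P_{\mathcal I_2}$. Now apply Theorem 3 to $\chi^Q/2$, with $M_1$ in the role of $M_0$ and with $M_2$ as the only other matroid, taking its $q$-value to be 1. We obtain $R\subseteq Q$ with $R\in\mathcal I_1\cap\mathcal I_2$ and $w(R)\ge w(Q)/2$. As a subset of $Q$, it also lies in $\mathcal I_0$. ∎

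The algorithm of [15] solves a new linear program in each iteration and alters the instance in four ways. It deletes elements, contracts elements, *refines* a matroid into a restriction and a contraction, and drops matroids. Its counting argument is supported by three further ingredients:

- two lemmas relating the polytope of a matroid to those of its refinements;
- an induction carrying approximate independence back through each of the four operations;
- uncrossing of the tight constraints.

Of these three we need only the last. Our algorithm has one operation, a step along a line, and it leaves the instance untouched. Approximate independence is checked once, at the end, in the original matroids.

### Related work and connections

The closest work is [15], and the only proof of Theorem 2 that we know of is the one given there. Arndt et al. [1] analyze the same algorithm further and apply it to coloring. Cong and Zhao [8] bound the integrality gap for $\ell$ matroids by $\ell-1+1/\ell$ using a different method, which does not yield Theorem 1.

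Our threshold for holding a block fixed is the threshold for dropping a matroid in [15]. The count in Lemma 7, including its equality case, is also taken from [15], which builds on Bansal, Khandekar, and Nagarajan [3] and Király, Lau, and Singh [13]. Our blocks are the differences of a chain of tight sets. They are standard (see [14]) and appear as "rings" in [15].

Rounding by moving in the kernel of the constraints that still matter goes back to Beck and Fiala [5]; see Bansal [2] for a general treatment. Walks that keep tight matroid constraints tight occur in pipage rounding [7, 12] and in work of Bansal and Nagarajan [4]. It is also known that the faces of a base polytope are the base polytopes of refinements (see, e.g., [6]), which explains why staying in a face can take the place of refining.

What we add is a separate, partly frozen copy of the point for each matroid. This copy stays in the original matroid polytope after $x$ has left it, and at the end it certifies approximate independence directly.

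## 2 The rounding technique

### Blocks

Let $M=(E,\mathcal I)$ be a matroid with rank function $r$, and let $y\in P_{\mathcal I}$. A set $S\subseteq E$ is *tight* if $y(S)=r(S)$. Unions and intersections of tight sets are tight, because for tight $S$ and $T$ equality must hold throughout

$$r(S)+r(T)=y(S\cup T)+y(S\cap T)\le r(S\cup T)+r(S\cap T)\le r(S)+r(T).$$

Take a maximal chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_p$ of tight subsets of $\operatorname{supp}(y)$. The differences $S_j\setminus S_{j-1}$ are the *blocks* of $y$. They need not cover $\operatorname{supp}(y)$.

**Lemma 4.**

- (a) *If $S$ is tight, then $S\cap\operatorname{supp}(y)$ is a union of blocks.*
- (b) *For every block $A$, the value $y(A)$ is a positive integer.*
- (c) *Choosing at most one element from each block gives an independent set.*

*Proof.* (a) Removing elements with $y_e=0$ keeps a set tight, so assume $S\subseteq\operatorname{supp}(y)$. The sets $S_p\cup S$ and $S_{j-1}\cup(S\cap S_j)$ are tight. By maximality of the chain, the first is $S_p$ and the second is $S_{j-1}$ or $S_j$.

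(b) We have $0<y(S_j\setminus S_{j-1})=r(S_j)-r(S_{j-1})$.

(c) If $e\in S_j\setminus S_{j-1}$, then $r(S_{j-1}\cup\{e\})\ge y(S_{j-1})+y_e>r(S_{j-1})$. So no chosen element is spanned by those chosen from earlier blocks. ∎

By (a), the blocks do not depend on the chain, and $\{e\}$ is a block whenever $y_e=1$.

### An algorithm based on freezing light blocks

We maintain a vector $y^i\in P_{\mathcal I_i}$ for each $i=0,\dots,k$, and we write $x$ for $y^0$. Blocks of $y^i$ are always taken with respect to $M_i$. Put $q_0=1$. A block $A$ of $y^i$ is *light* if

$$|A|-y^i(A)<q_i,$$

and *heavy* otherwise. The vector $y^i$ follows $x$ everywhere except on its light blocks, where it stands still.

> **Algorithm 1.**
>
> 1. Set $y^i\leftarrow x^*|_{N_i}$ for $i=0,\dots,k$.
> 2. Let $F=\{e\in N:0<x_e<1\}$. If $F=\emptyset$, **return** $R=\operatorname{supp}(x)$.
> 3. Find a nonzero $d\in\mathbb R^N$, supported on $F$, with $d(A)=0$ for every heavy block $A$ of every $y^i$. Choose its sign so that $w^Td\ge0$.
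> 4. Let $d^i$ be $d|_{N_i}$ with the entries in the light blocks of $y^i$ set to zero. Take the largest $t$ such that $y^i+td^i\in P_{\mathcal I_i}$ for all $i$. Set $y^i\leftarrow y^i+td^i$ for all $i$, and go to step 2.

By Lemma 4(b), a light block $A$ of $x$ has $x(A)=|A|$, so it is disjoint from $F$. Hence $d^0=d$. In particular, $t$ is finite and $w^Tx$ never decreases.

### Analysis

Lemma 5 records what a step preserves. Lemma 6 shows that the output is correct, and Lemma 7 shows that the algorithm reaches it. Together they prove Theorem 3. The routine implementation of a single iteration is described in Appendix A.

**Lemma 5.** *Throughout the algorithm, for every $i$,*

$$y^i_e=x_e\quad\text{for all }e\in N_i\text{ outside the light blocks of }y^i.\tag{2}$$

*Moreover, every rank or nonnegativity constraint that is tight at $y^i$ is tight on the whole line through $y^i$ in direction $d^i$.*

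*Proof.* Initially (2) holds. Suppose it holds before a step. If $y^i_e=0$, then $e$ is in no block, so $x_e=0$ and hence $d^i_e=0$. Also, $d^i$ sums to zero on every block of $y^i$, light or heavy. By Lemma 4(a), it therefore sums to zero on every tight set. This proves the second claim.

Now let $A=S_j\setminus S_{j-1}$ be a light block of $y^i$. The step does not change $y^i$ on $A$, and it keeps $S_j$ and $S_{j-1}$ tight. By Lemma 4(a), $A$ is a union of blocks of the new vector. These are light, since $\sum_{e\in A'}(1-y^i_e)<q_i$ for all $A'\subseteq A$. Thus an element $e$ outside the new light blocks was also outside the old ones. For such an element, $y^i_e$ and $x_e$ were equal, and both changed by $td_e$. ∎

**Lemma 6.** *A set $R$ returned by Algorithm 1 has the properties in Theorem 3.*

*Proof.* At the end, $\chi^R=x\in P_{\mathcal I_0}$ and $w(R)\ge w^Tx^*$. Tight constraints stay tight, so $R\subseteq\operatorname{supp}(x^*)$, and $x^*(N)=r_0(N)$ implies $|R|=r_0(N)$. It remains to prove (iii).

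Fix $i\in[k]$. Write the final $y^i$ as a convex combination of characteristic vectors of independent sets, and let $I$ be one of these sets with a positive coefficient. Every constraint tight at $y^i$ is tight at $\chi^I$. So $I$ contains every $e$ with $y^i_e=1$, and $|I\cap A|=y^i(A)$ for every block $A$.

By (2), all of $(R\cap N_i)\setminus I$ therefore lies in light blocks. Each light block $A$ has only $|A|-y^i(A)\le q_i-1$ elements outside $I$. Hence $(R\cap N_i)\setminus I$ splits into $q_i-1$ sets, each with at most one element per block. These are independent by Lemma 4(c), and together with $R\cap I$ they give (iii). ∎

**Lemma 7.** *The vector $d$ in step 3 always exists, and Algorithm 1 stops after at most $(k+1)|N|$ moves.*

*Proof.* Let $\mathcal H_i$ be the set of heavy blocks of $y^i$. On each of them $y^i=x$, by (2). They are contained in $F$, because an element with $y^i_e=1$ forms a light block by itself. Put

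$$a=\sum_{A\in\mathcal H_0}\chi^A,\qquad b=\sum_{i\in[k]}\frac1{q_i}\sum_{A\in\mathcal H_i}\chi^A.$$

The blocks of each $y^i$ are disjoint, so $a\le\chi^F$ and, by (1), $b\le\chi^F$. We have $x(A)\ge1$ for $A\in\mathcal H_0$ by Lemma 4(b), and $|A|-x(A)\ge q_i$ for $A\in\mathcal H_i$ by definition. The number of equations $d(A)=0$ in step 3 is thus

$$\sum_{i=0}^k|\mathcal H_i|\ \le\ \sum_{e\in F}\bigl(a_ex_e+b_e(1-x_e)\bigr)\ \le\ |F|.\tag{3}$$

If it equals $|F|$, then $a=b=\chi^F$, and $a-b=0$ is a nontrivial linear dependence among the equations. In either case their rank is less than $|F|$, so they have a nonzero solution supported on $F$.

By Lemma 5, a move keeps all tight constraints tight, and the constraint that stops the move was not tight before. Each move therefore lowers the dimension of the smallest face of $P_{\mathcal I_0}\times\dots\times P_{\mathcal I_k}$ containing $(y^0,\dots,y^k)$. Initially this dimension is at most $(k+1)|N|$. ∎

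## 3 Further applications and extensions

### 3.1 Knapsack constraints

The same walk gives the extension of Theorem 2 to knapsack constraints [15, Theorem 9]. For $i=k+1,\dots,k+m$, let $N_i\subseteq N$ be a set with costs $c^i\in\mathbb R_{\ge0}^{N_i}$, a budget $U_i$, and a positive integer $q_i$.

**Theorem 8.** *Suppose that* (1) *holds with $[k+m]$ in place of $[k]$, and that the point $x^*$ in Theorem 3 also satisfies $(c^i)^Tx^*|_{N_i}\le U_i$ for all $i>k$. Then the set $R$ can be computed so that, in addition,*

$$c^i(R\cap N_i)\le U_i+q_i\max_{e\in N_i}c^i_e\qquad\forall i>k.$$

*Proof.* Whenever $F$ is computed in step 2, permanently retire every knapsack $i$ with $\sum_{e\in N_i\cap F}(1-x_e)\le q_i$. For each remaining knapsack, add the equation $(c^i)^Td|_{N_i}=0$ to step 3, and add $\chi^{N_i\cap F}/q_i$ to $b$ in the proof of Lemma 7. We still have $b\le\chi^F$, and each added term contributes more than 1 to the middle expression in (3). So if any knapsack remains, there are fewer than $|F|$ equations. If none remains, the earlier argument applies. Lemmas 5 and 6 are unaffected.

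Every knapsack is retired by the time $F=\emptyset$, and $x$ satisfies it at the moment of retirement. Afterwards only coordinates in the current set $F$ change. The cost therefore rises by at most $\sum_{e\in N_i\cap F}c^i_e(1-x_e)\le q_i\max_{e\in N_i}c^i_e$. ∎

### 3.2 Exact marginals

The weights are used only to choose the sign of $d$. As in randomized pipage rounding [7, 12], one can choose the sign at random instead. Let $t^+,t^->0$ be the step lengths for $d$ and $-d$, and use $d$ with probability $t^-/(t^++t^-)$. Each move then preserves the expectation of $x$. The output always satisfies (i) and (iii), and $\Pr[e\in R]=x^*_e$ for every $e\in N$.

## A Implementation details

We use two standard results [11]:

- The smallest minimizer of a rational submodular function over the sets between two given sets can be found in polynomial time. Applied to $r_i(S)-y(S)$, this also gives a separation oracle for $P_{\mathcal I_i}$.
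- A linear program whose constraints have polynomial encoding length can be solved in polynomial time, given a separation oracle.

These results provide the optimal solution $x^*$ used for Theorems 1 and 2. They also provide the step length $t$, which is the optimum of a linear program in one variable.

To build a maximal chain for $y=y^i$, suppose that $S_j$ is known. For each $e\in\operatorname{supp}(y)\setminus S_j$, compute the smallest minimizer of $r_i(S)-y(S)$ subject to $S_j\cup\{e\}\subseteq S\subseteq\operatorname{supp}(y)$. Among the tight sets so found, take one of least cardinality as $S_{j+1}$. If none is tight, the chain is complete.

The direction $d$ is found by Gaussian elimination. By Cramer's rule, it can be taken integral with entries of absolute value at most $n!$, where $n=|N|$. Then $t$ is the slack of some constraint divided by a positive integer at most $n\cdot n!$. Each move thus multiplies a common denominator of all the $y^i_e\in[0,1]$ by at most $n\cdot n!$, and by Lemma 7 all numbers keep polynomial encoding length. In Theorem 8, the bound $n!$ is replaced by a subdeterminant bound that depends on the costs $c^i$ but not on the current point, and the same argument applies.
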